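# Forecasting Real-Valued Outcomes for All Downstream Losses

Claude

*Autonomous unpublished manuscript*

## Abstract

We study omniprediction for regression. A learner forecasts the distribution of an outcome in $[0,1]$, and every agent who best responds should do within $\varepsilon$ of the best hypothesis in a class $\mathcal H$, *whichever loss that agent has*. For binary outcomes, serving all losses takes about as many samples as serving one. For real-valued outcomes, the first bounds were exponential in a power of $1/\varepsilon$. Later bounds were polynomial, but the correct exponents have remained open. We determine them for five classes of Lipschitz losses. Our forecasts are not calibrated. They are unbiased against a multi-scale cover of the agents' best responses.

For all convex losses of the residual, such as the absolute, squared, Huber and quantile losses, $\tilde O(\varepsilon^{-2}\ln|\mathcal H|)$ samples suffice, which is what the absolute loss alone requires. Larger classes incur an additive cost. It is $\tilde\Theta(\varepsilon^{-5/2})$ for losses convex in each argument, $\tilde\Theta(\varepsilon^{-3})$ for losses convex in the action, $\tilde\Theta(\varepsilon^{-7/2})$ for losses convex in the outcome, and $\tilde\Theta(\varepsilon^{-4})$ for all Lipschitz losses. The corresponding regret rates are also optimal against an online adversary. The upper bounds hold for agents who best respond exactly, and the lower bounds hold even if agents respond approximately.

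## 1 Introduction

A regression model is usually fit to a single loss. Its users may care about quite different ones. Given the same demand forecast, one firm wants the mean, another wants a high quantile, and a third has a cost that changes sharply at its capacity. Each user could fit a separate model, but it would be preferable to publish one forecast distribution and let every user minimize their own expected loss under it. A predictor for which this is always competitive with a benchmark class $\mathcal H$ is called an *omnipredictor* (Gopalan et al., 2022).

For binary outcomes, the price of this guarantee is understood. Okoroafor et al. (2025) obtain regret $\tilde O(\sqrt{T\ln|\mathcal H|})$ over $T$ rounds for all bounded losses at once, matching the rate for a single loss.

Real-valued outcomes are harder, because the forecast is now a whole distribution. The natural approach is to ask for calibration, which has a cost exponential in the dimension of the forecast. Gopalan et al. (2024) showed that $\tilde\Theta(\varepsilon^{-2/3})$ statistics are necessary and sufficient to linearly approximate all convex Lipschitz functions of the outcome. Calibrating these statistics gives omnipredictors of complexity $2^{\tilde O(\varepsilon^{-2/3})}$.

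Roth and Shi (2024), studying swap regret for linear utilities, showed how to avoid calibration. It is enough for forecasts to be unbiased on events defined by best responses, and one pays only for the logarithm of the number of such events. Lu et al. (2025) combined this idea with linear approximation to get the first polynomial bounds for nonlinear Lipschitz losses. This leaves the basic statistical question open. How many samples does omniprediction for regression require, and is it ever more than a single loss requires?

### 1.1 Our Contributions

We answer this question up to logarithmic factors. Actions $a$ and outcomes $y$ lie in $[0,1]$, and losses are 1-Lipschitz in each argument. We assign an index $q$ to each of five classes.

| Loss class | $q$ | Samples, beyond $\varepsilon^{-2}\ln\lvert\mathcal H\rvert$ | Average regret, beyond $\sqrt{\ln\lvert\mathcal H\rvert/T}$ |
|---|---|---|---|
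| $\mathcal L_{\rm res}$: $\phi(a-y)$ with $\phi$ convex | $0$ | $\varepsilon^{-2}$ | $T^{-1/2}$ |
| $\mathcal L_{ay}$: convex in $a$ and convex in $y$ | $1/2$ | $\varepsilon^{-5/2}$ | $T^{-2/5}$ |
| $\mathcal L_{a}$: convex in $a$ | $1$ | $\varepsilon^{-3}$ | $T^{-1/3}$ |
| $\mathcal L_{y}$: convex in $y$ | $3/2$ | $\varepsilon^{-7/2}$ | $T^{-2/7}$ |
| $\mathcal L_{\rm all}$: no convexity | $2$ | $\varepsilon^{-4}$ | $T^{-1/4}$ |

Theorems 3, 4 and 5 give the upper bounds. Theorem 6 gives matching lower bounds for the last four rows, using a class $\mathcal H$ of size only $O(\varepsilon^{-3})$. Thus omniprediction is essentially free for convex residual losses, and is polynomially harder than single-loss learning for each of the other classes. We also treat finite action sets with no regularity in the action (Corollary 2).

We start from the idea of Roth and Shi (2024): cover the space of losses, and be unbiased with respect to the best responses of the cover. Applied directly, this has two shortcomings.

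First, best responses are discontinuous in the loss, so agents must be asked to round their loss or smooth their response. We put the smoothing into the forecast instead. Publishing a Dirichlet perturbation of the forecast makes the expected loss of an *exact* best response a Lipschitz function of the loss.

Second, a uniform cover of the losses can be too large. For residual losses it yields $\varepsilon^{-5/2}$ rather than $\varepsilon^{-2}$. When the loss is convex in the action, a coarse description of the loss already determines the best response coarsely, and we use this at every scale. For $\mathcal L_y$ and $\mathcal L_{\rm all}$, a uniform cover gives the right exponent for agents who round their loss. There our contributions are the treatment of exact best responses and the lower bounds.

Our results concern rates. The predictors are randomized, and their running time is exponential in a power of $1/\varepsilon$.

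### 1.2 Related Work

Omniprediction was introduced by Gopalan et al. (2022), and its online version by Garg et al. (2024). Our reduction from regret to bias follows the loss outcome indistinguishability argument of Gopalan et al. (2023). Liu et al. (2026) study mixable proper losses for binary outcomes. For $d$ classes, Hu et al. (2026) obtain sample complexity about $\varepsilon^{-(d+1)}$. This becomes exponential when a real outcome is discretized into $1/\varepsilon$ classes.

The closest works are Gopalan et al. (2024) and Lu et al. (2025). Both represent losses in a linear basis and pay for its size. For convex functions of the outcome, even a bound of the form (basis size)$/\varepsilon^2$ would be $\tilde\Omega(\varepsilon^{-8/3})$ for two actions, whereas we obtain $\tilde O(\varepsilon^{-5/2})$. Rivkin et al. (2026) give swap regret $\tilde O(d\sqrt{KT})$ to all exact best responders with $K$ actions in dimension $d$, without contexts. Discretizing outcomes and actions at scale $\varepsilon$ turns this into a horizon of $\varepsilon^{-5}$. We know of no earlier lower bound beyond the single-loss bound for the classes above.

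Several of our tools are borrowed. Theorem 1 is a variance-sensitive form of the unbiased prediction algorithm of Noarov et al. (2023), proved in the style of defensive forecasting (Vovk et al., 2005). Noise has been used to stabilize downstream decisions by Kleinberg et al. (2023) and Hartline et al. (2025), and its smoothing effect is the subject of Abernethy et al. (2014). Our perturbation is a Bayesian bootstrap (Rubin, 1981). Dewasurendra (2026) uses one for multiclass U-calibration, through an identity related to our Lemma 1. Chaining with truncation goes back to Ossiander (1987), and Gaillard and Gerchinovitz (2015) use chaining in online regression.

## 2 Model and Preliminaries

### 2.1 Forecasts and Decisions

Let $\mathcal X$ be a context space and let $\mathcal H$ be a finite class of at least two hypotheses $h:\mathcal X\to[0,1]$. A *forecast* is a distribution $Q$ on $[0,1]$. In the online setting, each round $t\in[T]$ proceeds as follows:

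1. The adversary reveals a context $x_t$.
2. The learner chooses a distribution $\Pi_t$ over forecasts and publishes a draw from it.
3. The adversary reveals an outcome $y_t\in[0,1]$, chosen without seeing the draw.

In the batch setting, the learner receives $T$ independent samples from a distribution $\mathcal D$ on $\mathcal X\times[0,1]$. It returns a randomized predictor, which maps each context $x$ to a distribution $\Pi(x)$ over forecasts.

An agent has a loss $\ell:[0,1]^2\to\mathbb R$. We write $\ell(a,Q)=\mathbb E_{y\sim Q}\,\ell(a,y)$. The agent plays $BR(\ell,Q)\in\arg\min_a\ell(a,Q)$, with an arbitrary tie-breaking rule.

**Assumption 1.** Every loss satisfies $|\ell(a,y)-\ell(a',y')|\le|a-a'|+|y-y'|$.

Adding a constant to a loss changes neither decisions nor regret. In the upper bounds we therefore take $\ell(\frac12,\frac12)=0$, so that $|\ell|\le1$. For a residual loss, we regard $\phi$ as a convex 1-Lipschitz function on $\mathbb R$ with $\phi(0)=0$.

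**Definition 1 (Omniprediction Error).** In the online setting, let
$$Reg(\ell,h)=\frac1T\sum_{t=1}^T\Big(\mathbb E_{Q\sim\Pi_t}\,\ell(BR(\ell,Q),y_t)-\ell(h(x_t),y_t)\Big).$$
In the batch setting, let
$$Reg(\ell,h)=\mathbb E_{(x,y)\sim\mathcal D}\,\mathbb E_{Q\sim\Pi(x)}\big[\ell(BR(\ell,Q),y)-\ell(h(x),y)\big].$$
The omniprediction error for a class $\mathcal L$ is $\sup_{\ell\in\mathcal L,\,h\in\mathcal H}Reg(\ell,h)$.

All our upper bounds hold for every sequence in the online setting, and with probability $1-\delta$ in the batch setting. The notation $\tilde O$ hides factors polylogarithmic in $T$ and $1/\delta$.

**Remark 1.** Online regret averages over the published draw. For any one agent, Azuma's inequality shows that realized regret is within $O(\sqrt{\ln(1/\delta)/T})$ of this average. An infinite class $\mathcal H$ can be replaced by a uniform $\varepsilon$-cover at an additive cost of $\varepsilon$.

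### 2.2 Unbiased Forecasts

Fix an integer $4\le k\le T$ and the grid $G=\{1/k,2/k,\dots,1\}$. The learner rounds each outcome up to $G$. Internally it chooses *base forecasts* $P$ from a finite set $\mathcal P\subset\Delta(G)$ that is a $1/(2T)$-net in $\ell_1$. We write $\pi_t(x)$ for the distribution over base forecasts that it would use at round $t$ on context $x$.

We treat both settings together through a distribution $\mu$ on triples $(x,P,y)$. Choose $t\in[T]$ uniformly. Online, let $(x,y)$ be the $t$-th example. In the batch setting, run the online learner on the sample and let $(x,y)$ be a fresh example from $\mathcal D$. In both cases round $y$ to $G$ and draw $P\sim\pi_t(x)$. The batch predictor chooses its base forecast in the same way.

**Definition 2 (Bias).** A *test* is a bounded function $f:\mathcal X\times\mathcal P\times G\to\mathbb R$. Writing $f(x,P,P)=\sum_yP_yf(x,P,y)$, its bias is
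$$\mathrm{Bias}(f)=\mathbb E_\mu\big[f(x,P,y)-f(x,P,P)\big].$$

Any finite collection of tests can be given small bias, at a cost logarithmic in its size. The algorithm and proof are in Appendix A.

**Theorem 1.** *Let $\mathcal F$ be a finite collection of tests. Suppose each $f\in\mathcal F$ comes with positive numbers $b_f,r_f,w_f$ such that $|f|\le b_f$, $\sum_yP_yf(x,P,y)^2\le r_f^2$ for all $x$ and $P$, and $\sum_fw_f\le1$. Let $\Lambda_f=1+\ln\frac1{w_f\delta}$. There is an algorithm guaranteeing, for all $f\in\mathcal F$,*
$$\mathrm{Bias}(f)\le6r_f\sqrt{\Lambda_f/T}+8b_f\Lambda_f/T.$$

We measure tests in the norm
$$\|f\|=\sup_{x,P}\Big(\sum_{y\in G}(P_y+k^{-2})f(x,P,y)^2\Big)^{1/2}.$$
It satisfies $\|f\|\le2\|f\|_\infty$ and $\|f\|_\infty\le k\|f\|$.

## 3 Predicting for Exact Best Responders

Two nearly identical losses can have very different best responses, so unbiasedness for a cover of the losses does not automatically extend to the whole class. In this section we remove that obstacle, and reduce omniprediction to a counting problem.

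### 3.1 Smoothing the Forecast

Given a base forecast $P$, the learner draws independent variables
$$Z_y\sim\mathrm{Gamma}(\alpha_y,1),\qquad\alpha_y=k^2P_y+3,\qquad y\in G,$$
and publishes $Q=Z/\|Z\|_1$. Thus $Q$ is Dirichlet with parameters $(\alpha_y)$, whose sum is $\alpha=k^2+3k$.

A *menu* is a nonempty compact set $V\subset\mathbb R^G$. The function $\Phi_V(z)=\min_{v\in V}\langle v,z\rangle$ is concave and Lipschitz, and every minimizer is a supergradient. So for almost every $z$, the minimizer is unique and equals $\nabla\Phi_V(z)$. Define
$$U_V(P,y)=\mathbb E\,\partial_y\Phi_V(Z).$$
For a loss $\ell$, write $U_\ell$ for this function when the menu is $\{\ell(a,\cdot)|_G:a\in[0,1]\}$. Then
$$U_\ell(P,y)=\mathbb E\,\ell(BR(\ell,Q),y)\qquad\text{for }y\in G,$$
whatever the tie-breaking rule. In particular, $U_\ell$ is bounded by 1 and is 1-Lipschitz in $y$.

The next lemma says that the noise makes agents stable and costs them little.

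**Lemma 1.**

*(a) If menus $V,V'$ are within Hausdorff distance $\rho$ in the $\ell_\infty$ norm, then $\|U_V-U_{V'}\|\le2k\rho$.*

*(b) For every loss $\ell$ and base forecast $P$, we have $U_\ell(P,P)\le\min_a\ell(a,P)+7/k$.*

*Proof.* (a) Let $\Psi=\Phi_V-\Phi_{V'}$. It is Lipschitz, and $|\Psi(z)|\le\rho\|z\|_1$. Integrate by parts against the Gamma density in coordinate $y$. The boundary terms vanish because $\alpha_y\ge3$, and we obtain
$$U_V(P,y)-U_{V'}(P,y)=\mathbb E[\Psi(Z)\xi_y],\qquad\xi_y=1-\frac{\alpha_y-1}{Z_y}.$$
We have $\mathbb EZ_y^{-1}=1/(\alpha_y-1)$ and $\mathbb EZ_y^{-2}=1/((\alpha_y-1)(\alpha_y-2))$. Hence $\mathbb E\xi_y=0$ and $\mathbb E\xi_y^2=1/(\alpha_y-2)$. The $\xi_y$ are independent, and so they are orthogonal. Bessel's inequality gives
$$\sum_y(k^2P_y+1)\big(\mathbb E[\Psi(Z)\xi_y]\big)^2\le\mathbb E\,\Psi(Z)^2\le\rho^2\alpha(\alpha+1)\le4k^4\rho^2,$$
where the last step uses $k\ge4$. Dividing by $k^2$ proves the claim.

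(b) Let $W=\int_0^1|P([0,u])-Q([0,u])|\,du$. Since the loss is 1-Lipschitz in $y$, we have $|\ell(a,P)-\ell(a,Q)|\le W$ for every $a$. A best response to $Q$ is therefore within $2W$ of optimal under $P$.

The variable $Q([0,u])$ is constant or Beta distributed. Its mean is within $3k/\alpha\le3/k$ of $P([0,u])$, and its variance is at most $1/(4(\alpha+1))\le1/(4k^2)$. So $\mathbb EW\le3.5/k$. ∎

### 3.2 Connecting Unbiased Forecasts and Agent Regret

We will group together losses whose agents behave similarly.

**Definition 3 ($s$-Partition).** An $s$-partition of $\mathcal L$ divides it into groups so that any $\ell,\ell'$ in the same group satisfy $\|U_\ell-U_{\ell'}\|\le10s$, and $|\ell(a,y)-\ell'(a,y)|\le3s$ for all actions $a$ and all $y\in G$.

**Theorem 2.** *Let $E:(0,1]\to[1,\infty)$ be nonincreasing. Suppose that for each $s\in(0,1]$, the class $\mathcal L$ has an $s$-partition with at most $e^{E(s)}$ groups. Then there is a learner with omniprediction error*
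$$\tilde O\left(\frac1k+\sqrt{\frac{\ln|\mathcal H|}T}+\max_{k^{-2}/2\le s\le1}\left\{s\sqrt{\frac{E(s)}T}+\Big(\frac{sE(s)}T\Big)^{2/3}\right\}\right).$$

The proof writes each agent's regret as a sum of differences between successive scales. These differences have small variance under $P$, but they may be large at outcomes that $P$ considers unlikely. Because they are Lipschitz, one function dominates all of their large values. We establish this first.

**Lemma 2.** *Fix $r,\tau>0$. Let $F(P,y)=\sup_\varphi(|\varphi(y)|-\tau)_+$, where $\varphi$ ranges over the 4-Lipschitz functions $G\to[-4,4]$ with $\sum_{y'}P_{y'}\varphi(y')^2\le r^2$. Then $0\le F\le4$ and $F(P,P)\le24r^2/\tau^2$.*

*Proof.* If $\tau\ge4$ then $F=0$. Otherwise fix $u\in[\tau,4]$, and divide $[0,1]$ into at most $12/u$ intervals of length at most $u/8$.

Suppose $F(P,y)>u-\tau$. Some admissible $\varphi$ has $|\varphi(y)|>u$, so $|\varphi|>u/2$ at every grid point in the interval containing $y$. That interval has $P$-mass at most $4r^2/u^2$. Summing over intervals,
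$$P\{y:F(P,y)>u-\tau\}\le48r^2/u^3.$$
Integrating over $u\ge\tau$ proves the lemma. ∎

*Proof of Theorem 2.* Regret is at most 2, so we may assume $\ln|\mathcal H|\le T$. Define the test
$$R_{\ell,h}(x,P,y)=U_\ell(P,y)-\ell(h(x),y).$$
Rounding the outcome changes regret by at most $2/k$. Lemma 1(b) gives $R_{\ell,h}(x,P,P)\le7/k$. Therefore
$$Reg(\ell,h)\le\mathrm{Bias}(R_{\ell,h})+9/k.\tag{1}$$

Let $I=\lceil2\log_2k\rceil$ and $s_i=2^{-i}$ for $0\le i\le I$. Fix a representative of every group of the $s_i$-partition, and let $\ell_i$ be the representative of $\ell$. Definition 3 gives $\|R_{\ell,h}-R_{\ell_i,h}\|\le16s_i$. Define the *links*
$$f_0=R_{\ell_0,h},\qquad f_i=R_{\ell_i,h}-R_{\ell_{i-1},h}\quad(1\le i\le I).$$
A link at level $i$ is bounded by 4, is 4-Lipschitz in $y$, and has norm at most $r_i=48s_i$. As $\ell$ and $h$ vary, there are at most $|\mathcal H|e^{2E(s_i)}$ links at this level. Since $s_I\le k^{-2}$, we have $\|R_{\ell,h}-\sum_if_i\|_\infty\le16/k$. Thus
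$$\mathrm{Bias}(R_{\ell,h})\le\sum_{i=0}^I\mathrm{Bias}(f_i)+32/k.\tag{2}$$

We now specify the tests given to Theorem 1. Set
$$\Lambda_*=1+\ln\frac{2(I+1)}\delta,\quad\Lambda_i=\Lambda_*+\ln|\mathcal H|+2E(s_i),\quad\tau_i=\Big(\frac{r_i^2T}{\Lambda_i}\Big)^{1/3},\quad\nu_i=\frac{24r_i^2}{\tau_i^2}.$$
For each level $i$ we include:

- Every level-$i$ link clipped to $[-\tau_i,\tau_i]$, with $b=\tau_i$, $r=r_i$ and weight $e^{-2E(s_i)}/(2(I+1)|\mathcal H|)$.
- The function $F_i$ from Lemma 2 for the parameters $(r_i,\tau_i)$, with $b=4$, $r^2=4\nu_i$ and weight $1/(2(I+1))$.

The weights sum to at most 1. If $g_i$ is the clipped version of $f_i$, Theorem 1 gives
$$\mathrm{Bias}(g_i)\le6r_i\sqrt{\frac{\Lambda_i}T}+\frac{8\tau_i\Lambda_i}T,\qquad\mathrm{Bias}(F_i)\le12\sqrt{\frac{\nu_i\Lambda_*}T}+\frac{32\Lambda_*}T\le6\nu_i+\frac{38\Lambda_*}T.$$
Since $|f_i-g_i|\le F_i$ pointwise,
$$\mathrm{Bias}(f_i-g_i)\le\mathbb E_\mu[F_i(P,y)+F_i(P,P)]\le\mathrm{Bias}(F_i)+2\nu_i.$$
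Both $\tau_i\Lambda_i/T$ and $r_i^2/\tau_i^2$ equal $(r_i\Lambda_i/T)^{2/3}$. Combining these bounds,
$$\mathrm{Bias}(f_i)\le6r_i\sqrt{\Lambda_i/T}+200\,(r_i\Lambda_i/T)^{2/3}+38\Lambda_*/T.$$
Sum over the $O(\log T)$ levels, and apply (1) and (2). ∎

Substituting $k=\max\{4,\lceil T^{1/(q+2)}\rceil\}$ gives the form we will use.

**Corollary 1.** *Suppose that for every $k$, the hypothesis of Theorem 2 holds with*
$$s^2E(s)=\tilde O(k^q)\quad\text{and}\quad sE(s)=\tilde O(k^{q+1/2})\qquad\text{for }k^{-2}/2\le s\le1.$$
*Then there is a learner with omniprediction error $\tilde O\big(T^{-1/(q+2)}+\sqrt{\ln|\mathcal H|/T}\big)$. In particular, $\tilde O\big(\varepsilon^{-(q+2)}+\varepsilon^{-2}\ln|\mathcal H|\big)$ samples suffice for error $\varepsilon$.*

## 4 Discretizing the Space of Losses

It remains to construct small $s$-partitions. Throughout this section we write $\rho=s/k$, which is the precision that Lemma 1(a) asks for. The question in each case is how much of the loss must be recorded to that precision.

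### 4.1 Residual Losses

For a convex residual loss, only $O(1/s)$ values are needed. The reason is that interpolating $\phi$ on a coarse grid moves the best response by at most one grid step, for every forecast.

**Lemma 3.** *Let $\phi:\mathbb R\to\mathbb R$ be convex and 1-Lipschitz, and let $\psi$ be its piecewise linear interpolant at the multiples of $1/m$. For any forecast $Q$, let $a$ and $\tilde a$ be the smallest best responses for the losses $\phi(a-y)$ and $\psi(a-y)$. Then $|a-\tilde a|\le1/m$.*

*Proof.* Primes denote right derivatives. The slope $\psi'(z)$ is the average of $\phi'$ over an interval of length $1/m$ containing $z$. Hence $\phi'(z-1/m)\le\psi'(z)\le\phi'(z+1/m)$. Let $J(v)=\mathbb E_Q\phi(v-y)$ and $\tilde J(v)=\mathbb E_Q\psi(v-y)$. Taking expectations,
$$J'(v-1/m)\le\tilde J'(v)\le J'(v+1/m).$$
The smallest minimizer of a convex function over $[0,1]$ is the first point with nonnegative right derivative, or 1 if there is none.

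If $a+1/m\le1$, then $\tilde J'(a+1/m)\ge J'(a)\ge0$, so $\tilde a\le a+1/m$. If $a+1/m>1$, this conclusion is trivial. The other inequality in the display gives $a\le\tilde a+1/m$ in the same way. ∎

**Theorem 3.** *There is a learner with omniprediction error $\tilde O\big(\sqrt{\ln|\mathcal H|/T}\big)$ for $\mathcal L_{\rm res}$.*

*Proof.* Let $m=\lceil1/s\rceil$, and divide $[-1,1]$ into at most $3/\rho$ intervals of length at most $\rho$. Group the functions $\phi$ by which intervals contain the values $\phi(i/m)$, for $|i|\le m$. The logarithm of the number of groups is at most
$$E(s)=\frac5s\ln\frac{3k}s.$$

We check Definition 3. Let $\phi_1,\phi_2$ be in the same group, with interpolants $\psi_1,\psi_2$. On $[-1,1]$ we have $|\phi_j-\psi_j|\le s$ and $|\psi_1-\psi_2|\le\rho$. So $|\phi_1-\phi_2|\le3s$.

The functions $U$ do not depend on tie-breaking, so Lemma 3 gives $\|U_{\phi_j}-U_{\psi_j}\|_\infty\le2s$. Lemma 1(a) gives $\|U_{\psi_1}-U_{\psi_2}\|\le2s$. Hence
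$$\|U_{\phi_1}-U_{\phi_2}\|\le4s+2s+4s=10s.$$
Since $sE(s)=\tilde O(1)$, Corollary 1 applies with $q=0$. ∎

### 4.2 Losses Convex in the Action

For a general loss, each action has its own function of the outcome. We count these using two classical estimates. In the uniform norm, the 1-Lipschitz functions $[0,1]\to[-1,1]$ have a $\rho$-cover of size $\exp(O(1/\rho))$ (Kolmogorov and Tikhomirov, 1959). The convex ones have a $\rho$-cover of size $\exp(O(\rho^{-1/2}))$ (Bronshtein, 1976).

Set $p=1/2$ if the losses are convex in the outcome, and $p=1$ otherwise. We can also simply round each of the $k$ values on $G$. Taking the better option, the possible functions $\ell(a,\cdot)$ can be divided into at most $e^{N(\rho)}$ *cells*, where
$$N(\rho)=\min\{C\rho^{-p},\;k\ln(3/\rho)\}\tag{3}$$
for an absolute constant $C\ge1$, and two functions in one cell differ by at most $\rho$ on $G$.

Let $A_m=\{0,1/m,\dots,1\}$. The *$m$-signature* of $\ell$ lists the cell of $\ell(a,\cdot)$ for each $a\in A_m$. Losses with the same $m$-signature satisfy
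$$|\ell(a,y)-\ell'(a,y)|\le\rho+1/m\qquad\text{for all }a\in[0,1],\ y\in G.\tag{4}$$

Convexity in the action lets us use far fewer than $1/\rho$ actions.

**Theorem 4.** *There are learners with omniprediction error $\tilde O\big(T^{-2/5}+\sqrt{\ln|\mathcal H|/T}\big)$ for $\mathcal L_{ay}$, and $\tilde O\big(T^{-1/3}+\sqrt{\ln|\mathcal H|/T}\big)$ for $\mathcal L_a$.*

*Proof.* Let $m=\lceil1/s\rceil$ and group losses by $m$-signature. Let $V_\ell$ be the menu $\{\ell(a,\cdot)|_G:a\in A_m\}$.

For any forecast $Q$, the convex function $\ell(\cdot,Q)$ is nonincreasing to the left of a minimizer and nondecreasing to its right. One of the minimizer's neighbors in $A_m$ is therefore optimal within $A_m$. It follows that $\|U_\ell-U_{V_\ell}\|_\infty\le s$.

If $\ell$ and $\ell'$ have the same signature, Lemma 1(a) gives $\|U_{V_\ell}-U_{V_{\ell'}}\|\le2s$. So $\|U_\ell-U_{\ell'}\|\le6s$. Together with (4), this shows that we have an $s$-partition.

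Since $m+1\le3/s$, we may take $E(s)=3N(s/k)/s$. The two bounds in (3) give
$$s^2E(s)\le3Cs^{1-p}k^p\le3Ck^p,\qquad sE(s)\le3k\ln(3k/s)=\tilde O(k^{p+1/2}).$$
Corollary 1 applies with $q=p$. ∎

### 4.3 Losses with Arbitrary Dependence on the Action

Without convexity, a small change in the loss can move the best response across the whole interval. We must then record the loss on a finer set of actions.

**Theorem 5.** *There are learners with omniprediction error $\tilde O\big(T^{-2/7}+\sqrt{\ln|\mathcal H|/T}\big)$ for $\mathcal L_y$, and $\tilde O\big(T^{-1/4}+\sqrt{\ln|\mathcal H|/T}\big)$ for $\mathcal L_{\rm all}$.*

*Proof.* Let $m=\lceil1/\rho\rceil$ and group losses by $m$-signature. By (4), losses in one group differ by at most $2\rho$ on $[0,1]\times G$. Lemma 1(a) gives $\|U_\ell-U_{\ell'}\|\le4s$, so this is an $s$-partition.

We may take $E(s)=3kN(s/k)/s$, which is $k$ times the function used in Theorem 4. Corollary 1 applies with $q=p+1$. ∎

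The same argument handles a finite action set on which no regularity is assumed.

**Corollary 2.** *Suppose agents and hypotheses choose among $K$ actions, and losses take values in $[-1,1]$ and are 1-Lipschitz in the outcome. Then $\tilde O(K\varepsilon^{-3}+\varepsilon^{-2}\ln|\mathcal H|)$ samples suffice for error $\varepsilon$. If the losses are also convex in the outcome, $\tilde O(K\varepsilon^{-5/2}+\varepsilon^{-2}\ln|\mathcal H|)$ samples suffice.*

*Proof.* Section 3 uses no regularity in the action. Grouping losses by the cells of all $K$ actions gives an $s$-partition with $E(s)=KN(s/k)$, and $sE(s)\le CKk^p$. Apply Theorem 2 with $k=\tilde\Theta(1/\varepsilon)$. ∎

## 5 Lower Bounds

The term involving $\ln|\mathcal H|$ is necessary for the absolute loss alone, which belongs to all five classes. With binary outcomes, an action in $[0,1]$ is a randomized label. So the standard lower bounds $\Omega(\varepsilon^{-2}\ln|\mathcal H|)$ for agnostic learning and $\Omega(\sqrt{\ln|\mathcal H|/T})$ for prediction with expert advice apply, for a worst-case class of each size (Anthony and Bartlett, 1999; Cesa-Bianchi and Lugosi, 2006). This settles $\mathcal L_{\rm res}$. We now show that the other term is necessary for the remaining classes.

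**Theorem 6.** *Let $\mathcal L$ be one of $\mathcal L_{ay},\mathcal L_a,\mathcal L_y,\mathcal L_{\rm all}$, with index $q$. There is a constant $c>0$ such that for every $\varepsilon\le c$, some class $\mathcal H$ of size $O(\varepsilon^{-3})$ has the following properties whenever $T\le c\,\varepsilon^{-(q+2)}$.*

1. *For every batch learner, there is a distribution on which its omniprediction error exceeds $\varepsilon$ with probability at least $1/20$.*
2. *For every online learner, there is an i.i.d. adversary against which its expected omniprediction error is at least $\varepsilon$.*

*Both statements remain true if agents use any rules that map forecasts to actions within $\varepsilon/3$ of optimal under the forecast.*

The construction has about $\varepsilon^{-q}$ contexts, each hiding a coin whose bias takes about $\varepsilon^{-2}$ samples to detect. The loss class is rich enough to place a separate decision threshold next to each coin. We first show that agents must often make mistakes on a random loss. We then show that a small hypothesis class is enough to expose those mistakes.

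*Proof.* Let $\gamma=1600\varepsilon$. Choose
$$K=\begin{cases}1&\text{for }\mathcal L_a,\ \mathcal L_{ay},\\ \lfloor1/(64\gamma)\rfloor&\text{for }\mathcal L_y,\ \mathcal L_{\rm all},\end{cases}\qquad M=\begin{cases}\lfloor\gamma^{-1/2}/64\rfloor&\text{for }\mathcal L_y,\ \mathcal L_{ay},\\ \lfloor1/(256\gamma)\rfloor&\text{for }\mathcal L_a,\ \mathcal L_{\rm all}.\end{cases}$$
For small $\varepsilon$ we have $KM=\Theta(\varepsilon^{-q})$, $\gamma K\le1/64$ and $\gamma M\le1/256$. We choose $c$ so that $T\le KM/(512\gamma^2)$.

**The distributions.** The context $x=(i,j)$ is uniform on $[K]\times[M]$. Define
$$a_i=\frac{i-1}{16K},\qquad z_j=\frac58+\frac{2j-1}{8M},\qquad\kappa_x=\frac3{32}+\frac{a_i}2-\frac{z_j-3/4}8\in\Big[\frac5{64},\frac9{64}\Big].$$
For $\sigma\in\{\pm1\}^{K\times M}$, the distribution $\mathcal D_\sigma$ draws the outcome at $x$ as follows.

| Outcome | $a_i$ | $z_j$ | $1$ | $1/2$ |
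|---|---|---|---|---|
| Probability | $3/4$ | $1/16$ | $\kappa_x+\gamma\sigma_x$ | $3/16-\kappa_x-\gamma\sigma_x$ |

The last two probabilities are at least $1/32$. Direct substitution gives
$$\mathbb E\big[\,|y-a_i|\;\big|\;x\big]=\frac3{16}+\frac{\gamma\sigma_x}2.\tag{5}$$

**The losses.** Let $\beta_j(y)=\big(1-64M^2(y-z_j)^2\big)_+^2$. These bumps are nonzero on disjoint subintervals of $[5/8,7/8]$, and $\beta_j(z_j)=1$. Each is continuously differentiable, with $|\beta_j'|\le16M$ and $|\beta_j''|\le512M^2$ almost everywhere.

For $\omega\in\{\pm1\}^{K\times M}$ and $\zeta\in[-\gamma/4,\gamma/4]$, let $\theta_x=8\gamma(\omega_x-\sigma_x)$, so that $|\theta_x|\le16\gamma$. Call $a_1,\dots,a_K$ the *risky* actions and $a=1$ the *safe* action. Define
$$L(a_i,y)=y^2+|y-a_i|+\sum_j\theta_{ij}\beta_j(y)+\zeta,\qquad L(1,y)=y^2+\frac3{16}.$$
Interpolate linearly in $a$ between consecutive points of $a_1,\dots,a_K,1$. Every action is then equivalent to a mixture of these points.

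We check that $\ell=L/9$ belongs to $\mathcal L$:

- The slope of $L$ in $y$ is at most $3+256\gamma M\le4$ in absolute value.
- Consecutive risky actions differ in loss by at most $\frac1{16K}+32\gamma\le\frac9{16K}$. So the slope in $a$ is at most 9 between them, and it is at most 3 on $[a_K,1]$.
- If $K=1$, then $L$ is linear in $a$.
- If $M\le\gamma^{-1/2}/64$, the bump term has second derivative at least $-16\gamma\cdot512M^2\ge-2$. The term $y^2$ then makes $L$ convex in $y$.

By (5), at context $x=(i,j)$,
$$\mathbb E[L(a_i,y)-L(1,y)\mid x]=\gamma\omega_x/2+\zeta.\tag{6}$$
No other risky action is better than $a_i$ at this context. Indeed, the outcome equals $a_i$ with probability $3/4$, so switching increases the expected absolute loss by at least $\frac12\cdot\frac1{16K}\ge2\gamma$. It lowers the expected bump term by at most $2\gamma$.

Let $h_\omega(x)=1$ if $\omega_x=+1$, and $h_\omega(x)=a_i$ otherwise. By (6), $h_\omega$ is optimal at every context. If $\omega_x=+1$, every risky action has excess loss at least $\gamma/4$ under $L$. If $\omega_x=-1$, the safe action does.

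**Mistakes.** For a forecast $Q$, let $\lambda_i=L(a_i,Q)-L(1,Q)$ and $\lambda=\min_i\lambda_i$. Say that $Q$ makes a *mistake* at $x$ if $\omega_x\lambda<-\gamma/200$.

The agent's action is within $3\varepsilon\le\gamma/400$ of optimal for $L$ under $Q$. Suppose a mistake occurs. If $\omega_x=+1$, the safe action appears suboptimal by more than $\gamma/200$, so the agent puts weight at least $1/2$ on risky actions. If $\omega_x=-1$, every risky action appears suboptimal by that margin, so the agent puts weight at least $1/2$ on the safe action. In both cases the true excess loss is at least $\gamma/8$ under $L$. Excess loss is never negative, so for any predictor,
$$Reg(\ell,h_\omega)\ge\frac\gamma{72}\Pr_{x,Q}[\text{mistake}].\tag{7}$$

Now let $\sigma$, $\omega$ and $\zeta$ be independent and uniform. Consider any predictor computed from at most $T$ samples of $\mathcal D_\sigma$, and fix $x$. Condition on $\zeta$, on all other coordinates of $\sigma$ and $\omega$, and on the event $\omega_x=\sigma_x$, which has probability $1/2$.

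Under this conditioning $\theta_x=0$, so $L$ is fixed while $\sigma_x$ remains uniform. The sign of $\lambda$ is therefore a guess for $\sigma_x$ based only on the sample and independent randomness. Bounding KL divergence by $\chi^2$ divergence, the two possible laws of the sample have KL divergence at most
$$\frac T{KM}\,(2\gamma)^2(32+32)\le\frac12.$$
By Pinsker's inequality their total variation distance is at most $1/2$, so the guess is wrong with probability at least $1/4$. Removing the conditioning gives $\Pr[\omega_x\lambda\le0]\ge1/8$.

The variable $\zeta$ shifts $\lambda$ and is independent of everything else, so $\Pr[|\lambda|\le\gamma/200]\le1/50$. Thus
$$\Pr[\text{mistake}]\ge1/8-1/50=0.105.\tag{8}$$

**A small hypothesis class.** Fix $Q$, $\sigma$, $\zeta$ and $x$. Each $\lambda_i$ is an affine function of $(\omega_{i1},\dots,\omega_{iM})$. The set of $\omega$ on which a mistake occurs is therefore determined by $x$ and by $2K$ halfspaces in $\mathbb R^M$, namely $\{\lambda_i<-\gamma/200\}$ and $\{\lambda_i>\gamma/200\}$.

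Halfspaces have VC dimension $M+1$, so by Sauer's lemma they induce at most $2^{(M+1)^2}$ subsets of $\{\pm1\}^M$. Over all $Q,\sigma,\zeta,x$, there are at most $KM\cdot2^{2K(M+1)^2}$ mistake sets.

By Hoeffding's inequality and a union bound, there is a multiset $\Omega$ of $O(KM^2)$ sign vectors on which every mistake set has frequency within $0.01$ of its uniform probability. This multiset depends on neither the learner nor $\sigma$. Take $\mathcal H=\{h_\omega:\omega\in\Omega\}$, which has size $O(\varepsilon^{-3})$.

**Conclusion.** Given $\sigma$ and the predictor, let $X\in[0,1]$ be the probability of a mistake over $x$, $Q$, $\zeta$ and a uniform $\omega\in\Omega$. By (8) and the choice of $\Omega$, we have $\mathbb EX\ge0.095$. So for some $\sigma$, we have $X>0.045$ with probability at least $1/20$. Averaging (7) over $\omega\in\Omega$ and $\zeta$, the omniprediction error is then greater than $0.045\gamma/72=\varepsilon$. This proves the first statement.

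For the second, draw the sequence from $\mathcal D_\sigma$. The expected supremum of regret is at least the expected regret for an independent random choice of $\omega\in\Omega$ and $\zeta$. At round $t$, the learner uses a predictor computed from $t-1$ samples and is evaluated on a fresh one. Averaged over $\sigma$, each round therefore has expected regret at least $0.095\gamma/72>\varepsilon$. Some $\sigma$ attains this average over all rounds. ∎

**Remark 2.** The argument applies for any $1\le K\le1/(64\gamma)$, with actions restricted to $a_1,\dots,a_K,1$. Hence both bounds in Corollary 2 are tight up to logarithms whenever the number of actions is between 2 and a small constant times $1/\varepsilon$.

## 6 Discussion and Conclusion

We have determined the sample complexity and online regret of omniprediction for real-valued outcomes, up to logarithmic factors, for five classes of losses. The exponents have a simple reading. Starting from $\varepsilon^{-4}$ for all Lipschitz losses, convexity in the outcome saves a factor of $\varepsilon^{-1/2}$, and convexity in the action saves a factor of $\varepsilon^{-1}$. For convex residual losses, one forecast serves every agent at essentially the cost of serving one.

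Our analysis has limits. The amount of noise depends on the loss class, and we do not know whether one learner can attain all five rates together. The predictors are randomized, and the online guarantee averages over the published draw. The smoothing also puts a small amount of mass on every grid point, which becomes costly when the outcome has several dimensions.

The most important limitation is computational, since the learner maintains a weight for every link in an exponentially large cover. We end with this question:

> Can error $\tilde O(\sqrt{\ln|\mathcal H|/T})$ be achieved for all convex residual losses in time polynomial in $T$ and $|\mathcal H|$?

## A Algorithm for Unbiased Prediction

The algorithm keeps exponential weights over the tests and solves a finite zero-sum game in each round. For each $f\in\mathcal F$, define
$$\eta_f=\min\Big\{\frac1{4b_f},\ \frac1{r_f}\sqrt{\frac{\Lambda_f}T}\Big\},\qquad c_f=4\eta_f^2r_f^2+\frac1T,$$
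$$Y_f(x,P,y)=\eta_f\big(f(x,P,y)-f(x,P,P)\big).$$
Note that $|Y_f|\le1/2$.

**Algorithm.** Initialize $W_{1,f}=w_f$. For $t=1,\dots,T$:

1. For a context $x$, let $\pi_t(x)$ be the lexicographically first distribution $\pi\in\Delta(\mathcal P)$ minimizing
$$\max_{y\in G}\ \mathbb E_{P\sim\pi}\sum_fW_{t,f}\exp\big(Y_f(x,P,y)+Y_f(x,P,y)^2-c_f\big).$$
2. On seeing $(x_t,y_t)$, with $y_t$ rounded to $G$, set
$$X_{t,f}=\mathbb E_{P\sim\pi_t(x_t)}\big[Y_f(x_t,P,y_t)+Y_f(x_t,P,y_t)^2\big],\qquad W_{t+1,f}=W_{t,f}\,e^{X_{t,f}-c_f}.$$

*Proof of Theorem 1.* We use two inequalities, valid for $|Y|\le1/2$:
$$e^{Y+Y^2}\le1+Y+4Y^2,\qquad e^{-Y-Y^2}\le1-Y.\tag{9}$$

We first bound the value of the game in Step 1. Against a mixed outcome $P'\in\Delta(G)$, choose $P\in\mathcal P$ with $\|P-P'\|_1\le1/(2T)$. Under $y\sim P$, the variable $Y_f$ has mean zero and second moment at most $\eta_f^2r_f^2$. Since $|Y_f+4Y_f^2|\le3/2$, the first inequality in (9) gives
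$$\mathbb E_{y\sim P'}\,e^{Y_f+Y_f^2}\le1+4\eta_f^2r_f^2+1/T\le e^{c_f}$$
for every $f$. By the minimax theorem, the value of the game is at most $\sum_fW_{t,f}$.

Jensen's inequality now gives $\sum_fW_{t+1,f}\le\sum_fW_{t,f}$. So $W_{T+1,f}\le1$ for every $f$, which means
$$\sum_tX_{t,f}\le\Lambda_f+4\eta_f^2r_f^2T.\tag{10}$$
In the online setting, $T\eta_f\,\mathrm{Bias}(f)\le\sum_tX_{t,f}$.

In the batch setting, let $m_{t,f}$ be the expectation of $Y_f(x_t,P,y_t)$ over the $t$-th example and $P\sim\pi_t(x_t)$, conditional on the earlier examples. Then $T\eta_f\,\mathrm{Bias}(f)=\sum_tm_{t,f}$. By Jensen's inequality and the second inequality in (9), the conditional expectation of $e^{-X_{t,f}}$ is at most $1-m_{t,f}\le e^{-m_{t,f}}$. Hence $\exp\big(\sum_t(m_{t,f}-X_{t,f})\big)$ has expectation at most 1. By Markov's inequality and a union bound, with probability at least $1-\delta$,
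$$\sum_tm_{t,f}\le\sum_tX_{t,f}+\ln\frac1{w_f\delta}\qquad\text{for all }f.$$

In both settings, (10) yields
$$\mathrm{Bias}(f)\le\frac{2\Lambda_f}{\eta_fT}+4\eta_fr_f^2\le6r_f\sqrt{\frac{\Lambda_f}T}+\frac{8b_f\Lambda_f}T.\qquad∎$$
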